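\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\lra{\longrightarrow}

\begin{document}

\title{Traces and the nonexistence of Smith-Toda complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Smith-Toda complex $V(k)$ is a finite $p$-local spectrum realizing the
module $BP_*/(p,v_1,\dots,v_k)$. We give a short proof of Nave's theorem,
in its sharper published form: for $p>5$ there is no $V((p+1)/2)$, and no
$V((p-1)/2)$ is a ring spectrum. The proof compares the homotopy groups
computed by Hopkins and Miller with an elementary bound on the order of
vanishing of a trace in the Lubin-Tate ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and let $BP$ be the Brown-Peterson spectrum, so that
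$BP_*=\mathbb Z_{(p)}[v_1,v_2,\dots]$ with $|v_i|=2(p^i-1)$. Put $v_0=p$
and $I_k=(v_0,\dots,v_{k-1})$. We call a finite $p$-local spectrum
\emph{a $V(k)$} if its $BP$-homology is $BP_*/I_{k+1}$.

Adams~\cite{Ada}, Smith~\cite{Smi}, and Toda~\cite{Tod} built $V(1)$,
$V(2)$, and $V(3)$ for $p\geq3$, $5$, and $7$, respectively. Recent
preprints produce each $V(k)$ at some prime~\cite{OAI}, and $V(4)$ at every
$p\geq11$~\cite{Ang}. In the other direction, there is no $V(1)$ at $p=2$
or $V(2)$ at $p=3$ by Toda, no $V(3)$ at $p=5$ by Ravenel~\cite{Rav}, and
no $V(p-2)$ for $p>3$ by unpublished work of Hopkins, Mahowald, and Miller.
Nave~\cite{Nav98} proved that for $p>5$ there is no $V((p+3)/2)$, and that
no $V((p+1)/2)$ is a ring spectrum. He later lowered both indices by
one~\cite{Nav10}. We give a short proof of the later result.

\begin{theorem}[Nave]\label{thm:main}
Let $p>5$. There is no $V((p+1)/2)$, and no $V((p-1)/2)$ is a ring spectrum.
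\end{theorem}

A $V(k)$ has a $V(k-1)$ as a skeleton, so the first assertion already
implies both assertions of \cite[Theorem~1.1]{Nav98}.

Here is the idea. From now on $p>5$, $n=p-1$, and $m=(p+1)/2$; thus
$3<m<n$. Let $E$ be Morava $E$-theory of height $n$. Its coefficient ring is
\begin{equation*}
E_*=W\mathbb F_{p^n}[\![u_1,\dots,u_{n-1}]\!][u^{\pm1}],
\end{equation*}
where $|u|=-2$, $|u_i|=0$, and $v_i=u^{1-p^i}u_i$ for $0<i<n$. Work
mod~$p$ and give $u_i$ the weight $n-i$. An element of order $p$ in the
stabilizer group acts as the identity modulo terms of higher weight, which
forces every trace to have weight at least $n$. The weight of $v_m^2$ is
only $n-2$. A $V(m)$ would provide a homotopy class whose image in
$E_*/I_m$ has weight no larger than that of $v_m^2$, while a count of cells
shows that this image is a trace.

The framework is Nave's. From \cite{Nav98} we take the use of the
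Hopkins-Miller spectrum, the attention to the degree of $v_m^2$, the
cell-by-cell vanishing argument, and the use of the boundary of $v_3$. What
we add is the estimate on traces, Lemma~\ref{lem:weight}. It replaces the
double induction on monomials in the second proposition of
\cite[\S3]{Nav98}. Since it asks only for an inequality, it also removes the
need to prove that $v_m$ is a permanent cycle. The five steps of that proof
disappear, together with all calculations of group cohomology with
coefficients in $E_*/I_k$, and we never use a spectral sequence for $V(k)$.
(These comparisons are with the text of \cite{Nav98}.) As in Nave's work,
the main outside input is the Hopkins-Miller calculation for the sphere,
stated below as Theorem~\ref{thm:HM}.

All spectra are $p$-local. Let $S_n$ be the Morava stabilizer group, let
$\sigma\in S_n$ have order $p$, and let $G$ be a maximal finite subgroup of
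$S_n\rtimes\mathrm{Gal}(\mathbb F_{p^n}/\mathbb F_p)$ containing $\sigma$.
Then $G$ acts on $E$ by maps of commutative ring spectra \cite{Rez,GH}, and
we set $EO=E^{hG}$. For finite $X$ there is a natural spectral sequence
\begin{equation*}
H^s(G;E_tX)\Longrightarrow\pi_{t-s}(EO\wedge X),
\end{equation*}
which is a module over the one for $S^0$. We call $t-s$ the \emph{stem}. By
extension of scalars, a map $X\to EO\wedge Y$ induces a $G$-equivariant
$E_*$-linear map $E_*X\to E_*Y$. In particular, each
$y\in\pi_*(EO\wedge Y)$ has a $G$-invariant image $\bar y\in E_*Y$.

\section{Preliminaries}

This section lists the known results that we use. A \emph{trace} is an
element $\sum_{g\in G}g(f)$ with $f\in E_*$. For the following calculation,
see \cite[\S2]{HMS} or \cite{Hea}.

\begin{theorem}[Hopkins-Miller]\label{thm:HM}
The quotient of $H^*(G;E_*)$ by the traces in $H^0$ is
\begin{equation*}
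\mathbb F_p[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2),
\end{equation*}
where $\alpha$, $\beta$, and $\Delta$ have bidegrees $(s,t)=(1,2n)$,
$(2,2pn)$, and $(0,2pn^2)$. In the spectral sequence for $S^0$, the traces
and the classes $\alpha$, $\beta$, $\Delta^{\pm p}$ are permanent cycles,
and $\alpha$ detects $\alpha_1\in\pi_{2n-1}S^0$. Up to nonzero scalars, the
differentials are generated multiplicatively by
\begin{equation*}
d_{2n+1}(\Delta)=\alpha\beta^n,\qquad
d_{2n^2+1}(\alpha\Delta^n)=\beta^{n^2+1}.
\end{equation*}
\end{theorem}

In positive filtration, then, $E_\infty$ has a basis consisting of monomials
of the forms
\begin{equation}\label{eq:survivors}
\alpha\beta^j\Delta^i\quad(0\leq j<n)
\qquad\text{and}\qquad
\beta^b\Delta^{pi}\quad(1\leq b\leq n^2),
\end{equation}
with $i\in\mathbb Z$. Filtration zero contributes only to stems divisible by
$2n$. Indeed, $G$ contains the central subgroup of $n$th roots of unity in
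$\mathbb Z_p^\times$, which fixes $E_0$ and acts on $u$ by scalar
multiplication.

We need two facts about $\sigma$:
\begin{align}
\sigma(v_i)&\equiv v_i\mod I_i,\label{eq:invariant}\\
\sigma(v_3)&\equiv v_3+\lambda v_2\mod I_2,
\quad\text{with $\lambda\in E_*$ a unit.}\label{eq:v3}
\end{align}
Both come from the right unit of $BP_*BP$, since $\sigma(v_i)$ is obtained
from $\eta_R(v_i)$ by evaluating the $t_j$ at $\sigma$ (or at $\sigma^{-1}$,
according to convention) \cite{Dev}. By \cite[\S4.3]{Rav},
$\eta_R(v_i)\equiv v_i$ mod~$I_i$, and
\begin{equation*}
\eta_R(v_3)\equiv v_3+v_2(t_1^{p^2}-v_2^{p-1}t_1)\mod I_2.
\end{equation*}
In the division algebra containing $S_n$, the element $\sigma-1$ has
valuation $1/(p-1)=1/n$, the same as the uniformizer $S$. So the coefficient
of $S$ in $\sigma^{\pm1}$ is a unit. This says that $t_1$ evaluates to a
unit of $E_*$, and \eqref{eq:v3} follows.

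Finally, we recall the cell structure of a $V(k)$ \cite{Smi,Tod}. Its mod~$p$
cohomology is free on one generator over the exterior algebra on the Milnor
primitives $Q_0,\dots,Q_k$. So it has one cell for each subset
$J\subset\{0,\dots,k\}$, of dimension
\begin{equation*}
\dim J=\sum_{a\in J}(|v_a|+1).
\end{equation*}
The cells with $k\notin J$ form a skeleton which is a $V(k-1)$, and there is
a cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma^{|v_k|}V(k-1)'\lra V(k-1)\lra V(k)
\end{equation}
whose first map induces multiplication by $v_k$. Here $V(k-1)'$ is a second,
possibly different, $V(k-1)$. The cell $\{1\}$ is attached to the cell
$\{0\}$ by $\alpha_1$, because $Q_1=P^1Q_0-Q_0P^1$. There is only one $V(1)$
up to equivalence, because $[\Sigma^{2n}V(0),V(0)]\cong\mathbb Z/p$. We use
the bottom cell to identify $E_*V(k)$ with $E_*/I_{k+1}$ as a $G$-module.

\section{Proof of Theorem~\ref{thm:main}}

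We first bound traces from below. We then show that in degrees congruent to
$2|v_m|$ mod~$2p^2n^2$, all of $\pi_*(EO\wedge V(m-1))$ obeys the same bound
(Proposition~\ref{prop:lower}). Last, we construct a class whose square, and
whose product with $v_m$, would violate it (Proposition~\ref{prop:upper}).

For $1\leq k<n$ we have
\begin{equation*}
E_*/I_k=\mathbb F_{p^n}[\![u_k,\dots,u_{n-1}]\!][u^{\pm1}].
\end{equation*}
Give $u_i$ the weight $n-i$ and $u$ the weight $0$. Let $\nu(f)$ be the
least weight of a monomial occurring in $f\in E_*/I_k$, with
$\nu(0)=\infty$. Then $\nu(fg)=\nu(f)+\nu(g)$, units have $\nu=0$, and
$\nu(v_i)=n-i$ for $k\leq i<n$.

\begin{lemma}\label{lem:weight}
For $f\in E_*/I_k$ we have $\nu((\sigma-1)f)\geq\nu(f)+1$. If $f$ is the
reduction of a trace, then $\nu(f)\geq n$.
\end{lemma}

\begin{proof}
Modulo terms of positive weight, $\sigma$ multiplies $u$ by a $p$th root of
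unity in $\mathbb F_{p^n}$, that is, by $1$. The generators of $I_i/I_k$ have
weight greater than $n-i$, so by \eqref{eq:invariant}, $\sigma$ fixes
$u_i=u^{p^i-1}v_i$ modulo terms of higher weight. As $\sigma$ is a
continuous map of $\mathbb F_{p^n}$-algebras, the first claim follows. A
trace lies in the image of $1+\sigma+\dots+\sigma^{p-1}$, and this operator
equals $(\sigma-1)^n$ mod~$p$. This gives the second claim.
\end{proof}

In the next three statements, $d$ is any integer with
$d\equiv2|v_m|$ mod~$2p^2n^2$. Note that $|v_a|/2n=1+p+\dots+p^{a-1}$ is
congruent to $a$ mod~$n$, and also to $1+p$ mod~$p^2$ when $a\geq2$. Since
$2m=n+2$, the integer $d/2n$ is $2$ mod~$n$ and $2(1+p)$ mod~$p^2$.
Equivalently,
\begin{equation}\label{eq:d}
d\equiv-2n(2pn-2)\mod 2p^2n^2.
\end{equation}

\begin{lemma}\label{lem:cells}
Let $J\subset\{0,\dots,m\}$ be nonempty. If $J\neq\{1\}$, then
$\pi_{d-\dim J}EO=0$. If $J=\{1\}$, every nonzero element of this group is
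detected by a nonzero multiple of some $\alpha\Delta^i$.
\end{lemma}

\begin{proof}
Suppose $J$ has $r$ elements, of which $w$ are nonzero; thus $w\leq m<n$.
Let $\varepsilon=1$ if $1\in J$, and $\varepsilon=0$ otherwise. Then
$d-\dim J=2nT-r$, where
\begin{equation}\label{eq:T}
T\equiv(2-w)(1+p)+\varepsilon p\pmod{p^2},\qquad
T\equiv2-\sum_{a\in J}a\pmod n.
\end{equation}
As $0<r<2n$, only the monomials \eqref{eq:survivors} can contribute to this
stem.

If $\alpha\beta^j\Delta^i$ contributes, then $r=2j+1$ and $T=1+jp+pni$.
Comparing with \eqref{eq:T} mod~$p$ gives $w=1$. As $r$ is odd, $J=\{a\}$
and $j=0$. Comparing mod~$n$ gives $a=1$.

If $\beta^b\Delta^{pi}$ contributes, then $r=2j$ and $b=j+ln$, with
$0<j<n$ and $0\leq l<n$, and
\begin{equation*}
T=jp+l(pn-1)+p^2ni\equiv jp-l(1+p)\pmod{p^2}.
\end{equation*}
Comparing mod~$p$ gives $w=l+2$, since both numbers lie between $1$ and $p$.
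Comparing mod~$p^2$ then gives $j=\varepsilon$. So $j=\varepsilon=1$, $l=0$,
and $J=\{1,a\}$ with $2\leq a\leq m$. Comparing mod~$n$ now shows that $n$
divides $a$, which is impossible.
\end{proof}

The exceptional cell $\{1\}$ is disposed of by its attaching map. The next
lemma reflects the known divisibility of $\beta_1^{n^2}$ by $\alpha_1$ (see
\cite[\S7.6]{Rav} and \cite[\S3]{Ang}), but we deduce it directly from
Theorem~\ref{thm:HM}.

\begin{lemma}\label{lem:cone}
Let $A=S^0\cup_{\alpha_1}e^{2n}$. Then $\pi_{d-1}(EO\wedge A)=0$.
\end{lemma}

\begin{proof}
Suppose $z$ is a nonzero element. By Lemma~\ref{lem:cells} for $J=\{0\}$ and
$J=\{1\}$, its projection to the top cell is nonzero and is detected by a
multiple of some $\alpha\Delta^i$. As $E_*A$ is concentrated in even
degrees, $z$ is detected by a class $\zeta\in H^1(G;E_*A)$ projecting to
that multiple. Let $N=n^2+1$. The permanent cycle $\beta^N\zeta$ is nonzero
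on the $E_2$ page, because its projection is. It vanishes on the page
$E_{2N}$, because $\beta^N$ does. So it is the target of a nonzero
differential, whose source lies in the even stem $d+N(2pn-2)$ and in a
filtration $2b$ with $0<b<N$.

The connecting map of $0\to E_*\to E_*A\to E_{*-2n}\to0$ is multiplication
by $\alpha$, which is injective on $H^{2b}(G;E_*)$. Hence the source is a
multiple of a monomial $\beta^b\Delta^k$ on the bottom cell. By
\eqref{eq:d},
\begin{equation*}
b(2pn-2)+2pn^2k\equiv(N-2n)(2pn-2)\mod 2p^2n^2.
\end{equation*}
Since $pn-1$ is prime to $pn^2$, this forces $b=N-2n$, and then $p$ divides
$k$. So the source is a permanent cycle, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
If $V$ is a $V(m-1)$ and $y\in\pi_d(EO\wedge V)$, then $\nu(\bar y)\geq n$.
\end{proposition}

\begin{proof}
The quotient $V/S^0$ is built from $\Sigma A$, formed by the cells $\{0\}$
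and $\{1\}$, by attaching the remaining cells. So
$\pi_d(EO\wedge V/S^0)=0$ by Lemmas~\ref{lem:cells} and~\ref{lem:cone}.
Therefore $y$ comes from $\pi_dEO$, and $\bar y$ is the reduction of an
element of $H^0(G;E_d)$. By \eqref{eq:d}, $d$ is prime to $p$, so no power
of $\Delta$ has degree $d$. By Theorem~\ref{thm:HM} this element is a trace,
and Lemma~\ref{lem:weight} applies.
\end{proof}

Now put $e=|v_{m-1}|+2p^2n$. Since $|v_m|=|v_{m-1}|+2p^{m-1}n$ and
$p^{m-1}\equiv p^2$ mod~$p^2n$, we have $e\equiv|v_m|$ mod~$2p^2n^2$.

\begin{proposition}\label{prop:upper}
If $V$ is a $V(m-1)$, there is an $x\in\pi_e(EO\wedge V)$ with
$\nu(\bar x)\leq n-m$.
\end{proposition}

\begin{proof}
We first realize \eqref{eq:v3} by a small complex. Applying
\eqref{eq:cofiber} to Toda's $V(3)$ gives a map $S^{|v_3|}\to V(2)$ which
sends $1$ to $v_3$. Pull back the cofiber sequence
$\Sigma^{|v_2|}V(1)\to V(1)\to V(2)$ along this map and desuspend. We get a
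cofiber sequence
\begin{equation*}
V(1)\lra C\lra S^{2p^2n}
\end{equation*}
and a map $\psi:\Sigma^{|v_2|}C\to V(1)$ with $\psi_*(\iota)=v_2$, where
$\iota\in E_0C$ is the class of the bottom cell. As all degrees are even,
$E_*C$ is an extension of $E_*S^{2p^2n}$ by $(E_*/I_2)\iota$. Any lift
$c\in E_*C$ of the generator has $\psi_*(c)\equiv v_3$ mod~$v_2$, and after
adding a multiple of $\iota$ we may assume $\psi_*(c)=v_3$. Now
$(\sigma-1)c$ lies in $(E_*/I_2)\iota$, on which $\psi_*$ is injective. So
\eqref{eq:v3} gives
\begin{equation}\label{eq:c}
(\sigma-1)c=\lambda\iota.
\end{equation}

Let $D=|v_{m-1}|$, and let $\Sigma^DU'\to U\to V$ be the cofiber sequence
\eqref{eq:cofiber} for $V$. Each of $U$ and $U'$ is a $V(m-2)$, and $V(1)$ is
a skeleton of $U'$. We claim that its inclusion extends to a commutative
diagram
\begin{equation*}
\begin{CD}
\Sigma^DV(1)@>>>\Sigma^DC@>>>S^e\\
@VVV@VV{\phi}V@VV{x}V\\
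EO\wedge\Sigma^DU'@>{v_{m-1}}>>EO\wedge U@>>>EO\wedge V.
\end{CD}
\end{equation*}
The obstruction to finding $\phi$ lies in $\pi_{e-1}(EO\wedge U)$. Take
$d=e+|v_m|$. For each cell $J$ of $U$ we have
\begin{equation*}
e-1-\dim J=d-\dim(J\cup\{m\}),
\end{equation*}
so this group vanishes by Lemma~\ref{lem:cells}. Thus $\phi$ exists, and we
let $x$ be an induced map of cofibers.

Let $f=\phi_*(c)\in E_*U=E_*/I_{m-1}$. By the right square, $f$ reduces to
$\bar x$ in $E_*/I_m$. By the left square and \eqref{eq:c},
$(\sigma-1)f=\lambda v_{m-1}$, and this element has $\nu=n-m+1$.
Lemma~\ref{lem:weight} shows that $f$ contains a monomial of weight at most
$n-m$. That monomial cannot involve $u_{m-1}$, whose weight is $n-m+1$, so it
also occurs in $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a $V(m)$. By \eqref{eq:cofiber} there is a map
$\Sigma^{|v_m|}V'\to V$ inducing multiplication by $v_m$, where each of $V$
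and $V'$ is a $V(m-1)$. Apply it to the class $x\in\pi_e(EO\wedge V')$ of
Proposition~\ref{prop:upper}. The result is a class
$y\in\pi_{e+|v_m|}(EO\wedge V)$ with $\bar y=v_m\bar x$.

Suppose instead that $V$ is both a $V(m-1)$ and a ring spectrum. Its unit is
nonzero in $BP_0V=\mathbb F_p$, so we may take it as the bottom cell. The
product on $E_*V$ is $E_*$-bilinear, and is therefore the usual product on
$E_*/I_m$. Take $x\in\pi_e(EO\wedge V)$ as in Proposition~\ref{prop:upper},
and let $y=x^2\in\pi_{2e}(EO\wedge V)$. Then $\bar y=\bar x^2$.

In both cases the degree of $y$ is congruent to $2|v_m|$ mod~$2p^2n^2$, and
\begin{equation*}
\nu(\bar y)\leq2(n-m)=n-2.
\end{equation*}
This contradicts Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
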